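\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{mathpazo}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title[The optimal constant in the probabilistic Harnack inequality]{The optimal constant in the probabilistic Harnack inequality for stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

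\begin{document}

\begin{abstract}
We find the exact order of the Harnack constant for non-negative solutions of
$$\partial_t u=\divg(\mA\nabla u)+f(t,x,u;\omega)+g_i(t,x,u;\omega)\dot w^i_t$$
with random measurable coefficients satisfying $|f|\le\kappa|u|$ and $|g|_{\ell^2}\le\Lambda|u|$. The largest possible $L^p(\Omega)$ norm of the quotient $\sup_Qu/\inf_Pu$ is determined up to a factor independent of $p\ge1$, $\kappa$ and $\Lambda$. We also show that the best constant valid with probability $1-\epsilon$ is of order $(\log\frac1\epsilon)^{n/4}\exp\{\Lambda(2\tau\log\frac1\epsilon)^{1/2}\}$, where $\tau$ is the time spanned by $Q$ and $P$. An integral form of the inequality is proved for coefficients that do not decay linearly at $u=0$.
\end{abstract}
\maketitle

\section{Introduction}

Moser's Harnack inequality \cite{Moser} bounds the earlier values of a non-negative solution of a parabolic equation by a constant multiple of its later values. For a stochastic partial differential equation (SPDE) with multiplicative noise no deterministic constant can serve, and the question becomes how large the random constant can be. For stochastic heat equations, strict positivity goes back to Mueller \cite{Mueller} and Tessitore and Zabczyk \cite{TZ}, and negative moments to Mueller and Nualart \cite{MN}. For random measurable diffusion matrices, Hsu, Wang and Wang \cite{HWW} proved H\"older continuity. Dareiotis and Gerencs\'er \cite{DG17} obtained a weak Harnack inequality for equations with gradient noise, in which a lower bound $e^{-N}$ fails with probability $O(N^{-\delta})$; see Agresti, Sauerbrey and Veraar \cite{ASV} for H\"older continuity with smooth gradient noise and for a recent account of the subject. The work closest to the present one is that of Z.~Wang \cite{Wang}, who proved a full Harnack inequality in probability, without a rate. The purpose of this paper is to give that inequality its optimal form.

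Let $B\subset\R^n$ be a bounded domain and $U=[0,T]\times B$. We study the equation
\begin{equation}\label{eq}
\partial_t u=\divg(\mA\nabla u)+f(t,x,u;\omega)+g_i(t,x,u;\omega)\dot w^i_t ,
\end{equation}
driven by independent Brownian motions $w^i$ on a filtered probability space $(\Omega,\{\F_t\},\PP)$ satisfying the usual conditions. Only the values of $\mA$, $f$ and $g$ along the solution matter. We suppose that they are progressively measurable and satisfy the following assumptions.

(1) Uniform ellipticity: for some $\iota\in(0,1]$,
$$\mA\xi\cdot\xi\ge\iota|\xi|^2,\qquad |\mA\xi|\le\iota^{-1}|\xi|,\qquad\xi\in\R^n.$$

(2) Linear bounds: for some $\kappa,\Lambda\ge0$,
$$|f|\le\kappa|u|,\qquad |g|_{\ell^2}\le\Lambda|u|.$$

A solution on $U$ is a progressively measurable process with paths in $L^\infty(0,T;L^2(B))\cap L^2(0,T;W^{1,2}(B))$ such that, for each $\varphi\in C_c^\infty(B)$, almost surely for all $t$,
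$$\ip{u(t),\varphi}=\ip{u(0),\varphi}-\int_0^t\ip{\mA\nabla u,\nabla\varphi}\,ds+\int_0^t\ip{f,\varphi}\,ds+\int_0^t\ip{g_i,\varphi}\,dw^i_s .$$
Its paths are continuous in $L^2_{loc}(B)$, see \cite{KR}. No initial or boundary condition is imposed. Suprema and infima of solutions are essential ones.

Let $P$ and $Q$ be non-empty open sets with closures in $(0,T]\times B$. Denote by $s_-,s_+$ the infimum and supremum of the time variable on $Q$, and by $t_-,t_+$ those on $P$. We always assume $s_+<t_-$, and we put
$$\tau=t_+-s_-,\qquad H(u)=\frac{\sup_Qu}{\inf_Pu}\qquad(0/0=0).$$
The main theorem of \cite{Wang} says that for each $\epsilon>0$ there is a finite $\varGamma_0$ such that all non-negative solutions satisfy
\begin{equation}\label{wang}
\PP\Big\{\sup_Qu>a,\ \varGamma\inf_Pu\le a\Big\}\le\epsilon\qquad\text{for all }\varGamma>\varGamma_0,\ a>0.
\end{equation}
Here the level $a$ is deterministic, and the dependence of $\varGamma_0$ on $\epsilon$ is left open. Our first theorem estimates the quotient $H(u)$ itself, and is sharp in $p$, $\kappa$ and $\Lambda$ simultaneously.

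\begin{theorem}[Sharp Harnack inequality]\label{main}
There is a constant $C$, depending only on $n,\iota,U,P$ and $Q$, with the following properties. Let $\kappa,\Lambda\ge0$, $p\ge1$, and
$$\mathcal H_p=(1+\kappa+p\Lambda^2)^{n/2}\,(1+\Lambda)^{n/p}\,\exp\Big\{\Big(\kappa+\frac{p+1}2\Lambda^2\Big)\tau\Big\}.$$
\begin{enumerate}
\item[(a)] Under (1) and (2), every non-negative solution of \eqref{eq} on $U$ satisfies
$$\norm{H(u)}_{L^p(\Omega)}\le C\,\mathcal H_p .$$
\item[(b)] If $P$ is a space-time rectangle, there is a linear equation satisfying (2), with $\mA=\mathrm{Id}$ and deterministic coefficients, which has a positive solution with
$$\norm{H(u)}_{L^p(\Omega)}\ge C^{-1}\mathcal H_p .$$
\end{enumerate}
\end{theorem}

The exponential in $\mathcal H_p$ is the value attained by a geometric Brownian motion. The other two factors are spatial effects. The first comes from a narrow peak at the beginning of $Q$, and the second from the number of distinguishable places at the end of $P$ where the minimum can occur. We also obtain the exact order of the constant in \eqref{wang}.

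\begin{theorem}\label{quantile}
Fix $\iota$, $\kappa\ge0$ and $\Lambda>0$. Let $\varGamma_0(\epsilon)$ be the least constant such that \eqref{wang} holds for all non-negative solutions of all equations satisfying (1) and (2). Then, for $0<\epsilon\le1/2$,
$$C^{-1}\varGamma_*(\epsilon)\le\varGamma_0(\epsilon)\le C\varGamma_*(\epsilon),\qquad
\varGamma_*(\epsilon)=\Big(\log\frac1\epsilon\Big)^{n/4}\exp\Big\{\Lambda\sqrt{2\tau\log(1/\epsilon)}\Big\},$$
where $C$ depends only on $n,\iota,\kappa,\Lambda,U,P$ and $Q$. Moreover $\PP\{H(u)>C\varGamma_*(\epsilon)\}\le\epsilon$ for every such solution.
\end{theorem}

The examples behind this theorem have $f=0$ and $\mA=\mathrm{Id}$. It therefore holds equally under the hypothesis $|f|+|g|_{\ell^2}\le\Lambda|u|$ used in \cite{Wang}.

The linear decay of $f$ and $g$ at $u=0$ can be dropped if $\log H(u)$ is replaced by an integral. Inequalities of this form were introduced by Julin \cite{Julin15,Julin16} for deterministic elliptic equations; see Arya and Julin \cite{AJ} for parabolic equations with a nonlinear gradient term. Let $\psi$ be a concave function on $[0,\infty)$ with $\psi(z)\ge z$, and replace (2) by
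\begin{equation}\label{osg}
|f|\le\psi(|u|),\qquad |g|_{\ell^2}^2\le|u|\,\psi(|u|).
\end{equation}

\begin{theorem}\label{integral}
There is a constant $C$, depending only on $n,\iota,U,P,Q$ and not on $\psi$, such that under (1) and \eqref{osg} every non-negative solution of \eqref{eq} on $U$ satisfies
$$\PP\Big\{\int_{\inf_Pu}^{\sup_Qu}\frac{dz}{\psi(z)}>L\Big\}\le Ce^{-L^2/C},\qquad L>0.$$
\end{theorem}

\begin{cor}\label{positive}
Assume (1) and \eqref{osg} with $\int_0^1dz/\psi(z)=\infty$. Let $\mathcal O\subset\R^n$ be a domain, and let $u\ge0$ be a solution on $[0,T]\times B$ for all $T>0$ and all domains $B\Subset\mathcal O$. Then, almost surely on the event $\{u(0)\not\equiv0\}$, $u$ is bounded away from zero on compact subsets of $(0,\infty)\times\mathcal O$. The statement is false for every $\psi$ with $\int_0^1dz/\psi(z)<\infty$.
\end{cor}

For example, $|f|\le u\log(e+1/u)$ and $|g|_{\ell^2}\le u\log^{1/2}(e+1/u)$ are allowed. Linear $\psi$ is the case treated in \cite[Theorem 1.2]{Wang}. The integral condition is classical for the heat equation with absorption \cite{Kal}. For space-time white noise, where the exponents are different, logarithmic coefficients are studied in \cite{HKY,CHT}.

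The proof in \cite{Wang} passes from positive to negative powers of $u$ by a John--Nirenberg inequality. We instead compare $u$ with a solution $v$ of the equation without noise, through the quantity $\int v^{p+1}u^{-p}dx$. This is a stochastic use of the general relative entropy principle of Michel, Mischler and Perthame \cite{MMP}. It involves only adapted processes, and it gives the exact exponential rate. Pointwise bounds then come from Moser's iteration, which was used for SPDEs in \cite{DMS,DG15}; here we run it path by path, on the scale where the noise has bounded effect on the $L^p(\Omega)$ norm. We do not treat gradient noise, and we do not track the dependence on $\iota$ or on the geometry beyond $\tau$.

{\sc Section 2} reduces {\sc Theorems \ref{main}} and {\sc\ref{quantile}} to four propositions, and derives {\sc Corollary \ref{positive}} from {\sc Theorem \ref{integral}}. The local estimate is proved in {\sc Section 3} and the entropy estimates in {\sc Section 4}. The extremal examples are built in {\sc Section 5}. {\sc Section 6} contains the proof of {\sc Theorem \ref{integral}}.

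\section{Outline of the proof}

Throughout, $C$ is a constant that may change from line to line. It may depend on $n$, $\iota$ and the sets involved, but not on $p,\kappa,\Lambda$ or the solution unless we say so. We write
$$K=1+\kappa+p\Lambda^2,\qquad\gamma_p=\frac{p(p+1)}2\Lambda^2,\qquad m_D(t)=\int_Du(t,x)\,dx,$$
and $G_r=\{x:\dist(x,G)<r\}$ for an open set $G\subset\R^n$, with $G_0=G$. Thus
$$\mathcal H_p^p=K^{np/2}(1+\Lambda)^ne^{(p\kappa+\gamma_p)\tau}.$$
Passing from $u$ to $u(s+r^2t,y+rx)$, with the correspondingly rescaled Brownian motions, changes $(\kappa,\Lambda)$ into $(r^2\kappa,r\Lambda)$.

\begin{defn}
A process is uniformly positive if it is bounded below by a positive deterministic constant. A super-solution is a uniformly positive process, with the same measurability and path regularity as a solution, which satisfies
\begin{equation}\label{super}
du=\big(\divg(\mA\nabla u)+F\big)\,dt+u\,\nu_i\,dw^i
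\end{equation}
in the weak sense. Here $\mA$ satisfies (1), $F$ and $\nu$ are progressively measurable, $|\nu|_{\ell^2}\le\Lambda$, and $0\le F\in L^1(U)$ almost surely.
\end{defn}

A uniformly positive solution satisfies \eqref{super} with $|F|\le\kappa u$, so $e^{\kappa t}u$ is a super-solution.

The upper bound is obtained in three steps.
\begin{enumerate}
\item[(i)] On a time slab of length $r^2\approx1/K$, the supremum of $u$ is bounded by $r^{-n}$ times its average mass.
\item[(ii)] The average mass is bounded by the mass at the final time of the slab.
\item[(iii)] Conditionally on the past, this mass is bounded by $\inf_Pu$.
\end{enumerate}
The random constants of the first two steps are known at the time when the third begins. Their $p$-th moments therefore multiply, with no loss in the exponent $p$. Step (i) is the following result, proved in {\sc Section 3}.

\begin{prop}\label{local}
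Let $p,\ell\ge1$, $G_r\Subset B$ and $2r^2<t\le T$. Suppose that either
\begin{itemize}
\item $z=u$, where $u$ is a uniformly positive solution and $r^2(\kappa+p\Lambda^2)\le1$, or
\item $z=1/u$, where $u$ is a super-solution and $r^2p\Lambda^2\le1$.
\end{itemize}
Then there is an $\F_t$-measurable $\Theta\ge0$ with $\EE[\Theta^{2p}\mid\F_{t-2r^2}]\le C(n,\iota)^p$ such that almost surely
$$\sup_{(t-r^2,t)\times G}z\le\Theta\Big(r^{-n-2}\int_{t-2r^2}^t\int_{G_r}z^\ell\,dx\,ds\Big)^{1/\ell}.$$
\end{prop}

Steps (ii) and (iii) are contained in the next proposition, proved in {\sc Section 4}.

\begin{prop}\label{weak}
Let $u$ be a super-solution, $p\ge1$, and let $D'\Subset B$ be open and non-empty.
\begin{enumerate}
\item[(a)] If $D$ is a smooth domain with $D'\Subset D\Subset B$, then for $0\le s\le t\le T$,
$$\EE\big[(m_{D'}(s)/m_D(t))^p\big]\le C^pe^{\gamma_p(t-s)}.$$
\item[(b)] If $\delta>0$ and $0\le s\le t_--\delta$, then, with $C$ depending also on $\delta$,
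$$\EE\big[(m_{D'}(s)/\inf\nolimits_Pu)^p\bigm|\F_s\big]\le C^p(1+\Lambda)^ne^{\gamma_p(t_+-s)}.$$
\end{enumerate}
\end{prop}

For the lower bounds we use the linear problem
\begin{equation}\label{model}
du=(\Delta u+Vu)\,dt+u\,\nu\cdot dw\quad\text{on }\R^n,\qquad u(0,x)=e^{-|x|^2},
\end{equation}
with finitely many Brownian motions. The coefficients will be deterministic, piecewise continuous in $t$, and smooth in $x$ with bounded derivatives, and will satisfy $|V|\le\kappa$, $|\nu|\le\Lambda$. The solution is then continuous, positive and integrable in $x$, and is given by the Feynman--Kac formula; see \cite[Chapter 6]{Kunita}. We write $m=m_{\R^n}$. The next two propositions are proved in {\sc Section 5}.

\begin{prop}\label{peak}
Given $\kappa,\Lambda\ge0$ and $p\ge1$, the coefficients of \eqref{model} can be chosen on $[0,s_-]$ so that, for a point $(s_-,y_0)\in\overline Q$,
$$\PP\big\{u(s_-,y_0)\ge C^{-1}K^{n/2}m(s_-)\big\}\ge C^{-p}.$$
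\end{prop}

\begin{prop}\label{valley}
Let $P$ be a rectangle. Given $\kappa,\Lambda\ge0$, $p\ge1$ and the coefficients of \eqref{model} on $[0,s_-]$, one can choose them on $(s_-,T]$ so that
$$\EE\big[(m(s_-)/\inf\nolimits_Pu)^p\bigm|\F_{s_-}\big]\ge C^{-p}(1+\Lambda)^ne^{(p\kappa+\gamma_p)\tau}.$$
\end{prop}

\begin{proof}[Proof of {\sc Theorem \ref{main}}]
(a) For $\mu>0$ the process $u+\mu$ solves an equation satisfying (1) and (2), and $H(u)\le\liminf_{\mu\to0}H(u+\mu)$. By Fatou's lemma we may assume that $u$ is uniformly positive.

Let $G$ be the spatial projection of $Q$, and $\delta=(t_--s_+)/2$. Fix $r_0\in(0,1]$ with $r_0^2<\min(s_-,\delta)$ and $D':=G_{r_0}\Subset B$, and fix a smooth domain $D$ with $D'\Subset D\Subset B$. Put $r=r_0K^{-1/2}$ and $s_j=s_-+jr^2$. The slabs $(s_{j-1},s_j)\times G$ with $j\ge1$ and $s_{j-1}<s_+$ cover $Q$ up to a null set. {\sc Proposition \ref{local}} with $\ell=1$ gives
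$$\sup_{(s_{j-1},s_j)\times G}u\le r^{-n}R_j\,m_D(s_j),\qquad R_j=\Theta_j\,r^{-2}\int_{s_j-2r^2}^{s_j}\frac{m_{D'}(s)}{m_D(s_j)}\,ds.$$
Apply {\sc Proposition \ref{weak}}(a) to $e^{\kappa t}u$, with $2p$ in place of $p$. Since $(2p\kappa+\gamma_{2p})r^2\le3p$, the $2p$-th moment of the integrand is at most $C^p$. The Cauchy--Schwarz and Jensen inequalities give $\EE R_j^p\le C^p$.

The variable $R_j$ is $\F_{s_j}$-measurable, and $s_j\le t_--\delta$. We condition on $\F_{s_j}$ and apply {\sc Proposition \ref{weak}}(b) to $e^{\kappa t}u$ and the set $D$. This yields
$$\EE H(u)^p\le r^{-np}\sum_j\EE\Big[R_j^p\Big(\frac{m_D(s_j)}{\inf_Pu}\Big)^p\Big]\le C^p\,\mathcal H_p^p\sum_je^{-(p\kappa+\gamma_p)jr^2}.$$
As $p\kappa+\gamma_p\ge(K-1)/2$ and $jr^2\le T$, the last sum is at most $e^{T/2}\sum_{j\ge1}e^{-jr_0^2/2}\le C$.

(b) Choose the coefficients as in {\sc Propositions \ref{peak}} and {\sc\ref{valley}}. By continuity $\sup_Qu\ge u(s_-,y_0)$. Restricting to the event in {\sc Proposition \ref{peak}} and conditioning on $\F_{s_-}$, we get $\EE H(u)^p\ge C^{-p}\mathcal H_p^p$.
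\end{proof}

\begin{proof}[Proof of {\sc Theorem \ref{quantile}}]
In this proof constants may depend on $\kappa$ and $\Lambda$. Define $p_\epsilon>0$ by $\frac12\Lambda^2\tau p_\epsilon^2=\log(1/\epsilon)$. Then $\varGamma_*(\epsilon)$ is a constant multiple of $p_\epsilon^{n/2}e^{p_\epsilon\Lambda^2\tau}$.

By {\sc Theorem \ref{main}}(a) and Chebyshev's inequality,
$$\PP\big\{H(u)>C\epsilon^{-1/p}p^{n/2}e^{p\Lambda^2\tau/2}\big\}\le\epsilon,\qquad p\ge1.$$
The choice $p=\max(1,p_\epsilon)$ gives $\PP\{H(u)>C\varGamma_*(\epsilon)\}\le\epsilon$. The event in \eqref{wang} is contained in $\{H(u)>\varGamma\}$, so $\varGamma_0(\epsilon)\le C\varGamma_*(\epsilon)$.

For the converse, let $p\ge1$. On $[0,s_-]$ use {\sc Proposition \ref{peak}} with $\kappa=0$. Afterwards take $V=0$, one Brownian motion $w$, and $\nu=\Lambda$. The process $m(t)/m(0)$ is the stochastic exponential of a martingale with quadratic variation at most $\Lambda^2T$. Hence $\log m(s_-)$ has Gaussian tails, uniformly in $p$. For large $C_1$, the event $\{|\log m(s_-)|>C_1p\}$ thus has less than half the probability guaranteed by {\sc Proposition \ref{peak}}. Dividing $[-C_1p,C_1p]$ into unit intervals, we find a deterministic $b>0$ such that
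$$\PP\{u(s_-,y_0)>a,\ m(s_-)\le b\}\ge e^{-Cp},\qquad a:=C^{-1}p^{n/2}b.$$
After time $s_-$ the solution is the heat flow multiplied by a geometric Brownian motion. Therefore
$$\inf_Pu\le(4\pi\tau)^{-n/2}m(s_-)\exp\{\Lambda(w_{t_+}-w_{s_-})\}.$$
The event $\{w_{t_+}-w_{s_-}\le-p\Lambda\tau\}$ is independent of $\F_{s_-}$ and has probability at least $\exp\{-\frac12\Lambda^2\tau p^2-Cp\}$. Consequently, with $\varGamma=C^{-1}p^{n/2}e^{p\Lambda^2\tau}$,
$$\PP\Big\{\sup_Qu>a,\ \varGamma\inf_Pu\le a\Big\}>\exp\Big\{-\frac12\Lambda^2\tau(p+C_2)^2\Big\}.$$
If $p_\epsilon\ge C_2+1$, take $p=p_\epsilon-C_2$. The right side is then $\epsilon$, and $\varGamma_0(\epsilon)\ge\varGamma\ge C^{-1}\varGamma_*(\epsilon)$. Otherwise $\varGamma_*(\epsilon)\le C$, while the solution $u\equiv1$ of the heat equation shows that $\varGamma_0(\epsilon)\ge1$.
\end{proof}

\begin{proof}[Proof of {\sc Corollary \ref{positive}}]
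Consider the countably many pairs of rectangles $Q,P\Subset(0,\infty)\times\mathcal O$ with rational vertices and $s_+<t_-$. By {\sc Theorem \ref{integral}}, almost surely the integral there is finite for all of them. Since $\int_0dz/\psi$ diverges, $\sup_Qu>0$ then implies $\inf_Pu>0$. If $u(0)\not\equiv0$, continuity in $L^2_{loc}$ provides for every $P$ an earlier $Q$ with $\sup_Qu>0$. This proves the first assertion.

If the integral converges, let $u$ be independent of $x$ and solve $du=\sqrt{u\psi(u)}\,dw^1$, $u(0)=1$, with absorption at $0$. By Feller's test it reaches $0$ in finite time with positive probability.
\end{proof}

\section{Local estimates for the solution and its reciprocal}

We need the following standard form of It\^o's formula; compare \cite[Section 3]{DG17}.

\begin{lem}\label{ito}
Let $D\subset\R^n$ be open. Let $z=(z_a)$ be a finite family of progressively measurable processes with paths in $C([s,T];L^2_{loc}(D))\cap L^2(s,T;W^{1,2}_{loc}(D))$, satisfying
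$$dz_a=(\divg(\mA\nabla z_a)+F_a)\,dt+g_{a,i}\,dw^i$$
with $|g_a|_{\ell^2}\in L^2_{loc}([s,T]\times D)$. Suppose that $z$ takes values in a closed convex set on which $\Phi$ is $C^2$ with bounded second derivatives. Suppose also that either all $F_a\in L^2_{loc}$, or all $F_a\in L^1_{loc}$ and $\nabla\Phi$ is bounded. Then for $\zeta\in C_c^\infty(D)$,
\begin{align*}
d\int\zeta\,\Phi(z)\,dx={}&\int\zeta\Big(-\Phi_{ab}\,\mA\nabla z_a\cdot\nabla z_b+\Phi_aF_a+\frac12\Phi_{ab}\,g_{a,i}g_{b,i}\Big)dx\,dt\\
&-\int\Phi_a\,\mA\nabla z_a\cdot\nabla\zeta\,dx\,dt+\int\zeta\,\Phi_a\,g_{a,i}\,dx\,dw^i .
\end{align*}
\end{lem}

\begin{proof}
Mollify in $x$, which preserves the convex set. Apply the finite-dimensional It\^o formula at each $x$, integrate against $\zeta$, and integrate by parts. The mollifications of $z$, $\nabla z$, $\mA\nabla z$ and $g$ converge in $L^2_{loc}$, and those of $F$ converge in $L^2_{loc}$ or $L^1_{loc}$. By the bounds on $\Phi$, every term converges in probability.
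\end{proof}

A differential inequality will mean that the difference of its two sides is the differential of a continuous monotone process. For a continuous local martingale $N$ put $\mathcal E=\exp(N-\frac12\ip N)$. By the product rule,
\begin{equation}\label{gronwall}
dX\le b\,dt+X\,dN\qquad\text{implies}\qquad d(X/\mathcal E)\le(b/\mathcal E)\,dt .
\end{equation}
We also use the parabolic Sobolev inequality. With $\vartheta=1+2/n$, for any interval $I$,
\begin{equation}\label{sobolev}
\norm h_{L^{2\vartheta}(I\times\R^n)}^2\le C_n\Big(\sup_{t\in I}\norm{h(t)}_{L^2(\R^n)}^2+\norm{\nabla h}_{L^2(I\times\R^n)}^2\Big).
\end{equation}

\begin{lem}\label{powers}
Let $u$ be a uniformly positive solution and $q\ge2$. Almost surely $u^{q/2}\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ locally in $(0,T]\times B$, and the formula of {\sc Lemma \ref{ito}} holds for $\Phi(u)=u^q$ at positive times.
\end{lem}

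\begin{proof}
Define $\Phi_k$ on $[0,\infty)$ by $\Phi_k(0)=\Phi_k'(0)=0$ and $\Phi_k''(y)=q(q-1)\min(y,k)^{q-2}$. Then $\Phi_k+y\Phi_k'+y^2\Phi_k''\le C_qy^q$ and $(\Phi_k')^2\le C_qy^q\Phi_k''$. Suppose that $u\in L^q_{loc}((0,T]\times B)$ almost surely, as is the case for $q=2$. Let $\zeta$ be a product of a cut-off in $B$ and a cut-off in time vanishing near $0$. {\sc Lemma \ref{ito}} and Young's inequality give
$$\int\zeta^2\Phi_k(u(t))\,dx+\frac\iota2\int_0^t\!\!\int\zeta^2\Phi_k''(u)|\nabla u|^2\,dx\,ds\le C'\int_0^t\!\!\int1_{\operatorname{supp}\zeta}\,u^q\,dx\,ds+M^k_t,$$
where $M^k$ is a local martingale starting at $0$ and $C'$ does not depend on $k$. Stop when the first term on the right reaches $R$. Up to that time the left side is bounded by the non-negative local martingale $R+M^k$, whose supremum exceeds $R^2$ with probability at most $1/R$. Letting $k\to\infty$ and then $R\to\infty$ proves the first assertion for this $q$. By \eqref{sobolev}, $u\in L^{\vartheta q}_{loc}$, so the assertion follows for all $q$ by induction. We may now let $k\to\infty$ in the formula for $\Phi_k$, by dominated convergence.
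\end{proof}

\begin{proof}[Proof of {\sc Proposition \ref{local}}]
Here constants depend only on $n$ and $\iota$. After scaling, $r=1$, the time interval is $(0,2)$, $p\Lambda^2\le1$, and in the first case $\kappa\le1$. Put $S_a=(1-a,2)\times G_a$ for $0\le a\le1$. Call a random variable $\eta\ge0$ \emph{admissible} if it is $\F_2$-measurable and
$$\EE[e^{\eta^2/64}\mid\F_0]\le2 .$$
By convexity, $\sum c_k\eta_k$ is admissible whenever the $\eta_k$ are admissible, $c_k\ge0$ and $\sum c_k\le1$.

\smallskip
\noindent\emph{Step 1: the energy inequality.} Let $q\ge2$, $0\le a<b\le1$, $h=b-a$ and $\delta=h^2/q^2$. Choose $\zeta\in C_c^\infty(G_b)$ with $0\le\zeta\le1$, $\zeta=1$ on $G_a$ and $|\nabla\zeta|\le C/h$. Set
$$X_t=\int\zeta^2z^q\,dx,\qquad E_t=\int|\nabla(\zeta z^{q/2})|^2\,dx,\qquad J_t=\int_{G_b}z^q\,dx.$$
We have $z^q=\Phi(u)=u^\sigma$ with $\sigma=\pm q$, and $q^2/2\le\sigma(\sigma-1)\le2q^2$. In both cases of the proposition,
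$$\Phi''\mA\nabla u\cdot\nabla u\ge2\iota|\nabla z^{q/2}|^2,\qquad|\Phi'\nabla u|=2z^{q/2}|\nabla z^{q/2}|,\qquad\Phi'F+\frac12\Phi''u^2|\nu|_{\ell^2}^2\le2q^2z^q .$$
{\sc Lemmas \ref{ito}} and {\sc\ref{powers}} and Young's inequality give
\begin{equation}\label{energy}
dX\le\big(C\delta^{-1}J-C^{-1}E\big)\,dt+X\,dN,\qquad dN=\frac\sigma X\int\zeta^2z^q\nu_i\,dx\,dw^i .
\end{equation}
Whatever the size of $u$, we have $d\ip N\le q^2\Lambda^2dt$.

Let $\xi=\sup\{|N_t-N_s|:s,t\in[0,2],\ |t-s|\le2\delta\}$. On an interval of length $2\delta$, the ratio of any two values of $\mathcal E$ is at most $e^{\xi+1}$. So \eqref{gronwall} and \eqref{energy} imply that almost surely
$$X_t+\int_s^tE\le Ce^\xi\Big(X_s+\delta^{-1}\int_s^tJ\Big)\qquad\text{whenever }0\le t-s\le2\delta.$$
For $t\in[1-a,2]$ we have $t-2\delta\ge1-b$. Averaging over $s\in(t-2\delta,t-\delta)$ gives
$$X_t+\int_{t-\delta}^tE\le Ce^\xi\delta^{-1}\int_{t-2\delta}^tJ .$$
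Take the supremum of the first term over $t$, and sum the second over $t=2,2-\delta,\dots$. By \eqref{sobolev},
\begin{equation}\label{pre}
\norm z_{L^{\vartheta q}(S_a)}^q\le Ce^\xi\delta^{-1}\norm z_{L^q(S_b)}^q .
\end{equation}

\smallskip
\noindent\emph{Step 2: the size of $\xi$.} Each pair $s,t$ in the definition of $\xi$ lies in one of at most $2/\delta$ intervals $[2j\delta,2j\delta+4\delta]\cap[0,2]$. On each of these, $\ip N$ increases by at most $4\Lambda^2$. The exponential martingale inequality gives
$$\PP\{\xi>\Lambda y\mid\F_0\}\le4\delta^{-1}e^{-y^2/32}.$$
Put $y_0=(32\log(4/\delta))^{1/2}$ and $\eta=(\xi/\Lambda-y_0)^+$, with $\eta=0$ if $\Lambda=0$. Then $\PP\{\eta>y\mid\F_0\}\le e^{-y^2/32}$, so $\eta$ is admissible. Since $e^{\Lambda y_0}\le e^{y_0}\le C/\delta$, \eqref{pre} becomes
\begin{equation}\label{step}
\norm z_{L^{\vartheta q}(S_a)}\le\big(C(q/h)^4e^{\Lambda\eta}\big)^{1/q}\norm z_{L^q(S_b)} .
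\end{equation}

\smallskip
\noindent\emph{Step 3: iteration.} Apply \eqref{step} with $q_k=2\ell\vartheta^k$ to the pairs $S_{a+2^{-k-1}h}\subset S_{a+2^{-k}h}$, $k\ge0$. The series $\sum(1+k+\log q_k)/q_k$ is bounded uniformly in $\ell\ge1$. Hence, for a new admissible $\eta$,
\begin{equation}\label{twoell}
\sup_{S_a}z\le Ch^{-C}e^{C\Lambda\eta}\norm z_{L^{2\ell}(S_b)} .
\end{equation}
In particular $z$ is almost surely bounded on $S_{1/2}$. We lower the exponent in the usual way, cf.\ \cite[Chapter 4]{HL}. Let $a_j=\frac12(1-2^{-j})$ and $Z_j=\sup_{S_{a_j}}z$. By \eqref{twoell},
$$Z_j\le C2^{Cj}e^{C\Lambda\eta_j}Z_{j+1}^{1/2}\norm z_{L^\ell(S_1)}^{1/2}$$
with admissible $\eta_j$. The sequence $Z_j$ is bounded, so iteration gives $Z_0\le\Theta\norm z_{L^\ell(S_1)}$, where $\Theta=Ce^{C\Lambda\eta}$ and $\eta=\sum_{j\ge0}2^{-j-1}\eta_j$ is admissible. Finally, $\theta\eta\le\eta^2/64+16\theta^2$ for every $\theta$. Thus $\EE[\Theta^{2p}\mid\F_0]\le C^pe^{Cp^2\Lambda^2}\le C^p$.
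\end{proof}

\section{From the mass to the infimum}

In this section we prove {\sc Proposition \ref{weak}}. Let $D'\Subset D\Subset B$, where $D$ is a smooth domain. Fix $s\in[0,T)$ and $k\ge1$. For each $\omega$, let $v$ be the weak solution of
$$\partial_tv=\divg(\mA\nabla v)\ \text{ in }(s,T]\times D,\qquad v=0\ \text{ on }\partial D,\qquad v(s)=\min(u(s),k)\,1_{D'} .$$
The process $v$ is adapted, and $0\le v\le k$. Put $m_k=\int_Dv(s)\,dx$. This variable is positive and $\F_s$-measurable, and it increases to $m_{D'}(s)$ as $k\to\infty$.

We use one deterministic result, due to Aronson \cite{Aronson}. If $x,y$ range over a ball compactly contained in $D$ and $0<t-s\le T$, the Dirichlet Green function of $\partial_t-\divg(\mA\nabla)$ in $D$ is at least
$$C^{-1}(t-s)^{-n/2}\exp\{-C|x-y|^2/(t-s)\},$$
where $C$ depends only on $n,\iota,T,D$ and the ball. Cover $\overline{D'}$ by finitely many such balls. Integration in $x$ gives the first of the following bounds, and Moser's Harnack inequality along chains of balls in $D$ gives the second:
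\begin{equation}\label{aronson}
\int_Dv(t)\,dx\ge C^{-1}m_k\ \text{ for }s\le t\le T,\qquad v\ge C_\delta^{-1}m_k\ \text{ on }[s+\delta/2,T]\times D'.
\end{equation}
These constants are deterministic.

\begin{lem}\label{entropy}
Let $u$ be a super-solution, $p\ge1$ and $Y_t=\int_Dv^{p+1}u^{-p}\,dx$. Then $Y_s\le m_k$, and for $s\le t'\le t\le T$,
$$\EE[Y_t\mid\F_{t'}]\le e^{\gamma_p(t-t')}Y_{t'},\qquad\EE[Y_t^2\mid\F_{t'}]\le e^{3p^2\Lambda^2(t-t')}Y_{t'}^2 .$$
\end{lem}

\begin{proof}
The bound on $Y_s$ follows from $v(s)\le u(s)$. Let $\mu>0$ be a lower bound for $u$. On $[\mu,\infty)\times[0,k]$ the function $\Phi(u,v)=v^{p+1}u^{-p}$ is convex and $C^2$, with bounded first and second derivatives. We apply {\sc Lemma \ref{ito}} to the pair $(u,v)$.

Take cut-offs $0\le\zeta_j\le1$ which equal $1$ where $d(x):=\dist(x,\partial D)\ge1/j$ and satisfy $|\nabla\zeta_j|\le C/d$. We have $|\Phi_u|+|\Phi_v|\le C'v$ with $C'=C'(p,k,\mu)$. The term containing $\nabla\zeta_j$ is therefore bounded by a multiple of
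$$\int_s^T\!\!\int_{\{d<1/j\}}\frac vd\,\big(|\nabla u|+|\nabla v|\big)\,dx\,dt .$$
This tends to $0$ by Hardy's inequality, because $v\in L^2(s,T;W^{1,2}_0(D))$. So the formula holds with $\zeta=1_D$.

The Hessian of $\Phi$ is a sum of matrices $e\otimes e$, so the gradient term is non-positive by (1). Also $\Phi_uF\le0$ and $\frac12\Phi_{uu}u^2|\nu|^2_{\ell^2}\le\gamma_p\Phi$. Since $Y>0$ by \eqref{aronson}, we obtain
$$dY\le\gamma_pY\,dt+Y\,dN,\qquad dN=-\frac pY\int_D\Phi\,\nu_i\,dx\,dw^i,\qquad d\ip N\le p^2\Lambda^2dt.$$
By \eqref{gronwall}, $Y_t\le Y_{t'}e^{\gamma_p(t-t')}\mathcal E_t/\mathcal E_{t'}$. Given $\F_{t'}$, the last quotient has mean $1$ and second moment at most $e^{p^2\Lambda^2(t-t')}$. As $2\gamma_p\le2p^2\Lambda^2$, both estimates follow.
\end{proof}

\begin{proof}[Proof of {\sc Proposition \ref{weak}}]
(a) We may assume $s<t$. H\"older's inequality gives $(\int_Dv(t)\,dx)^{p+1}\le Y_t\,m_D(t)^p$. By \eqref{aronson}, $(m_k/m_D(t))^p\le C^pY_t/m_k$. Take expectations, use {\sc Lemma \ref{entropy}} with $t'=s$, and let $k\to\infty$.

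(b) Let $G$ be the spatial projection of $P$. Fix $r_0\in(0,1]$ with $4r_0^2\le\delta$ and $G_{r_0}\Subset B$. Enlarging $D'$, we may assume $G_{r_0}\subset D'$. Choose $D$ as above. Put $r=r_0(1+p\Lambda^2)^{-1/2}$ and $t_j=t_+-jr^2$. The slabs $(t_{j+1},t_j)\times G$ with $j\ge0$ and $t_j>t_-$ cover $P$ up to a null set, and for these $j$ we have $t_{j+2}\ge s+\delta/2$. {\sc Proposition \ref{local}} with $z=1/u$ and $\ell=p$, together with \eqref{aronson}, gives
$$m_k^p\sup_{(t_{j+1},t_j)\times G}u^{-p}\le\frac{C^p}{m_k}\,r^{-n-2}\int_{t_{j+2}}^{t_j}\Theta_j^p\,Y_t\,dt .$$
We apply the Cauchy--Schwarz inequality conditionally on $\F_{t_{j+2}}$, so that the higher moment is needed only over a time $2r^2$. Since $p^2\Lambda^2r^2\le p$, {\sc Lemma \ref{entropy}} gives $\EE[\Theta_j^pY_t\mid\F_{t_{j+2}}]\le C^pY_{t_{j+2}}$. The same lemma gives $\EE[Y_{t_{j+2}}\mid\F_s]\le m_ke^{\gamma_p(t_j-s)}$. Summing over $j$,
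$$\EE\big[(m_k/\inf\nolimits_Pu)^p\bigm|\F_s\big]\le C^pr^{-n}e^{\gamma_p(t_+-s)}\sum_je^{-\gamma_pjr^2}.$$
As $\gamma_p\ge p\Lambda^2$ and $jr^2\le T$, the sum is at most $e^T\sum_{j\ge0}e^{-jr_0^2}\le C$. Also $r^{-n}\le Cp^{n/2}(1+\Lambda)^n\le C^p(1+\Lambda)^n$. It remains to let $k\to\infty$.
\end{proof}

\section{Construction of the extremal examples}

We first produce the peak. The idea is to suppress the solution outside a ball that shrinks to $y_0$, using either the potential or a change of drift in the noise.

\begin{proof}[Proof of {\sc Proposition \ref{peak}}]
Fix a point $(s_-,y_0)\in\overline Q$. For $z\in\R^n$ let $b=(1-|z|^2)^+$ and $\phi_0=b^3\in C^2$. Then
$$\Delta\phi_0+\tfrac12z\cdot\nabla\phi_0=24b|z|^2-(6n+3|z|^2)b^2\ge24b-(6n+27)b^2 .$$
In the unit ball, the right side divided by $\phi_0$ is bounded below, and tends to $+\infty$ as $|z|\to1$. Hence there are a constant $L_0=L_0(n)\ge1$ and a smooth radial function $\chi_0:\R^n\to[0,1]$, non-decreasing in $|z|$, such that
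\begin{equation}\label{barrier}
\Delta\phi_0+\tfrac12z\cdot\nabla\phi_0\ge(L_0\chi_0-L_0+1)\phi_0,\qquad1-\chi_0\le C\phi_0 .
\end{equation}
Indeed, it suffices to take $\chi_0=0$ for $|z|\le1-2\epsilon_0$ and $\chi_0=1$ for $|z|\ge1-\epsilon_0$, with $\epsilon_0=\epsilon_0(n)$ small.

Let $r^2=L_0/\max(\kappa,p\Lambda^2)\in(0,\infty]$. If $r^2\ge s_-$, then $K\le C$ and we take $V=0$, $\nu=0$. Assume now that $r^2<s_-$, so that $r^{-2}\ge K/C$. For $0\le t\le t_*:=s_--r^2$ put
$$\rho=\sqrt{s_--t},\qquad\phi=\phi_0\Big(\frac{x-y_0}\rho\Big),\qquad\chi=\chi_0\Big(\frac{x-y_0}\rho\Big),\qquad V=-\kappa\chi,\qquad\nu=-\Lambda\chi,$$
with a single Brownian motion $w$. On $(t_*,s_-]$ put $V=0$ and $\nu=0$.

Let $\theta=0$ if $\kappa\ge p\Lambda^2$, and $\theta(t)=L_0/(\Lambda\rho^2)$ otherwise. In both cases
$$\lambda(t):=\kappa+\Lambda\theta\ge L_0\rho^{-2}\ \text{ on }[0,t_*],\qquad\int_0^{t_*}\theta^2\,dt\le L_0p .$$
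Let $\widetilde\PP$ be the Girsanov measure under which $\tilde w=w-\int_0^\cdot\theta\,dt$ is a Brownian motion on $[0,t_*]$. Set
$$m_\phi=\int u\phi\,dx,\qquad Z=\frac m{m_\phi},\qquad\alpha=\frac1m\int u\chi\,dx,\qquad\beta=\frac1{m_\phi}\int u\chi\phi\,dx .$$
The functions $\chi$ and $\phi$ are oppositely monotone in $|x-y_0|$, so $0\le\beta\le\alpha$ by Chebyshev's association inequality. By \eqref{barrier}, $(1-\alpha)Z\le C$ and $(\partial_t+\Delta)\phi\ge\rho^{-2}(L_0\chi-L_0+1)\phi$. Hence
$$\frac{dm}m=-\lambda\alpha\,dt-\Lambda\alpha\,d\tilde w,\qquad\frac{dm_\phi}{m_\phi}\ge\big(\rho^{-2}(L_0\beta-L_0+1)-\lambda\beta\big)\,dt-\Lambda\beta\,d\tilde w .$$
By It\^o's formula, the drift of $dZ/Z$ is at most
$$-(\lambda+\Lambda^2\beta)(\alpha-\beta)-\rho^{-2}(L_0\beta-L_0+1)\le\rho^{-2}\big(L_0(1-\alpha)-1\big).$$
So the drift of $Z$ is at most $\rho^{-2}(C-Z)$. Since $\frac d{dt}\rho^{-2}=\rho^{-4}$, the drift of $\rho^{-2}Z$ is at most $C\rho^{-4}$. By localization and Fatou's lemma,
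$$r^{-2}\,\widetilde\EE Z_{t_*}\le Z_0/s_-+Cr^{-2}\le Cr^{-2}.$$
Thus the event $\mathcal A=\{Z_{t_*}\le2C\}$ has $\widetilde\PP(\mathcal A)\ge1/2$. By the Cauchy--Schwarz inequality,
$$\PP(\mathcal A)\ge\frac{\widetilde\PP(\mathcal A)^2}{\EE(d\widetilde\PP/d\PP)^2}\ge\frac14e^{-L_0p}.$$
On $(t_*,s_-]$ the solution follows the heat flow, which preserves $m$. Moreover $\phi(t_*)\le1_{\{|x-y_0|<r\}}$. On $\mathcal A$ we therefore have
\[u(s_-,y_0)\ge(4\pi r^2)^{-n/2}e^{-1/4}m_\phi(t_*)\ge C^{-1}K^{n/2}m(s_-).\qedhere\]
\end{proof}

We now make the infimum small. The noise will have full strength everywhere, and its direction will oscillate in space more and more rapidly as $t$ approaches $t_+$.

\begin{proof}[Proof of {\sc Proposition \ref{valley}}]
Write $P=(t_-,t_+)\times G$ and $\sigma=t_+-t$. Let $M\ge1$ be a constant depending only on $n$, to be fixed below, and put
$$k_0=\frac\Lambda{2M\sqrt p},\qquad k(\sigma)=k_0e^{-\sigma\Lambda^2/M}\,1_{\{\sigma\le\tau/2\}} .$$
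On $(s_-,t_+]$ we use $2n$ Brownian motions and take
$$V=-\kappa,\qquad\nu(t,x)=\frac\Lambda{\sqrt n}\big(\cos(k(\sigma)x_l),\ \sin(k(\sigma)x_l)\big)_{l=1}^n .$$
After $t_+$ both coefficients vanish. On $(s_-,t_+]$ we have $|\nu|=\Lambda$ and
\begin{equation}\label{cov}
\frac12|\nu(t,x)-\nu(t,y)|^2=\Lambda^2-\nu(t,x)\cdot\nu(t,y)=\frac{\Lambda^2}n\sum_l\big(1-\cos k(x_l-y_l)\big)\le\frac12\Lambda^2k^2|x-y|^2 .
\end{equation}
For $x\in G$ define
$$\mathcal G_x=\exp\Big\{\int_{s_-}^{t_+}\nu(t,x)\cdot dw_t-\frac12\Lambda^2\tau\Big\},\qquad d\PP_x=e^{-\gamma_p\tau}\mathcal G_x^{-p}\,d\PP .$$
Then $\PP_x$ is a probability measure under which $w$ has drift $-p\nu(t,x)$ on $(s_-,t_+]$. In the rest of the proof, all probabilities and expectations are conditional on $\F_{s_-}$.

\smallskip
\noindent\emph{Step 1: comparison of $u(t_+,x)$ with $\mathcal G_x$.} Let $W$ be an independent Brownian motion with generator $\Delta$, and let $\widehat\EE$ denote expectation over $W$. The Feynman--Kac formula reads
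$$\frac{u(t_+,x)}{\mathcal G_x}=e^{-\kappa\tau}\,\widehat\EE\Big[u(s_-,x+W_\tau)\exp\int_{s_-}^{t_+}\big(\nu(t,x+W_{t_+-t})-\nu(t,x)\big)\cdot dw_t\Big].$$
For fixed $W$, the $\PP_x$-expectation of the exponential is, by \eqref{cov},
$$\exp\Big\{(p+1)\int_{s_-}^{t_+}\big(\Lambda^2-\nu(t,x)\cdot\nu(t,x+W_{t_+-t})\big)dt\Big\}\le\exp\Big\{p\Lambda^2\int_0^{\tau/2}k^2|W_\sigma|^2\,d\sigma\Big\}.$$
We have $p\Lambda^2\int_0^\infty k^2\sigma\,d\sigma\le1/16$. By Jensen's inequality for the measure $k^2\sigma\,d\sigma$, the right side has expectation at most $\widehat\EE\exp(|W_1|^2/16)=(4/3)^{n/2}$. Given $W$ on $[0,\tau/2]$, the expectation of $u(s_-,x+W_\tau)$ is at most $(2\pi\tau)^{-n/2}m(s_-)$. Hence $\EE_x[u(t_+,x)/\mathcal G_x]\le C_1e^{-\kappa\tau}m(s_-)$, and
\begin{equation}\label{Ax}
\PP_x(\mathcal A_x)\ge\frac34,\qquad\mathcal A_x:=\big\{u(t_+,x)\le4C_1e^{-\kappa\tau}m(s_-)\,\mathcal G_x\big\}.
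\end{equation}

\smallskip
\noindent\emph{Step 2: separation of the measures $\PP_x$.} We claim that there are a finite set $\mathcal X\subset G$ and disjoint events $\mathcal B_x$, $x\in\mathcal X$, such that
\begin{equation}\label{Bx}
\#\mathcal X\ge C^{-p}(1+\Lambda)^n,\qquad\PP_x(\mathcal B_x)\ge\frac34 .
\end{equation}
Choose $\Lambda_0=\Lambda_0(M,\tau)\ge1$ so that $\Lambda e^{-\tau\Lambda^2/(2M)}\le1/2$ for $\Lambda\ge\Lambda_0$. If $\Lambda<\Lambda_0$, take one point and $\mathcal B_x=\Omega$.

Otherwise fix a cube in $G$ of side at most $1$. Let $\mathcal X$ be its intersection with the translate of $k_0^{-1}\Z^n$ through its center. Then $\#\mathcal X\ge C^{-1}(1+k_0)^n\ge C^{-p}(1+\Lambda)^n$. Put
$$\mathcal B_x=\{\mathcal G_x<\mathcal G_y\text{ for all }y\in\mathcal X\setminus\{x\}\}.$$
These events are disjoint. For $y\ne x$ in $\mathcal X$, the number $j=k_0\max_l|x_l-y_l|$ is an integer with $1\le j\le k_0\le\Lambda$. By \eqref{cov} and the substitution $\xi=je^{-\sigma\Lambda^2/M}$,
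$$d^2:=\int_{s_-}^{t_+}|\nu(t,x)-\nu(t,y)|^2\,dt\ge\frac{2M}n\int_{1/2}^j\frac{1-\cos\xi}\xi\,d\xi\ge c_nM\log(1+j)$$
with $c_n>0$. Under $\PP_x$, the variable $\log(\mathcal G_y/\mathcal G_x)$ is Gaussian with mean $pd^2/2$ and variance $d^2$. Therefore $\PP_x\{\mathcal G_y\le\mathcal G_x\}\le e^{-d^2/8}\le(1+j)^{-c_nM/8}$. Each $j$ occurs for at most $C_nj^{n-1}$ points $y$. If $M=M(n)$ is large, the sum over $y$ is at most $1/4$, which proves \eqref{Bx}.

\smallskip
By continuity, $\inf_Pu\le u(t_+,x)$ for $x\in G$. From \eqref{Ax} and \eqref{Bx} we conclude that
\begin{align*}
\EE\Big(\frac{m(s_-)}{\inf_Pu}\Big)^p&\ge(4C_1)^{-p}e^{p\kappa\tau}\sum_{x\in\mathcal X}\EE\big[\mathcal G_x^{-p}1_{\mathcal A_x\cap\mathcal B_x}\big]\\
&=(4C_1)^{-p}e^{(p\kappa+\gamma_p)\tau}\sum_{x\in\mathcal X}\PP_x(\mathcal A_x\cap\mathcal B_x)\ge C^{-p}(1+\Lambda)^ne^{(p\kappa+\gamma_p)\tau}.\qedhere
\end{align*}
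\end{proof}

\section{Harnack inequality in integral form}

In this section we assume (1) and \eqref{osg}, and prove {\sc Theorem \ref{integral}}. No constant depends on $\psi$. The function $\psi$ is non-decreasing and $\psi(z)/z$ is non-increasing. We may replace $\psi$ by the concave function $\int_1^2\psi(\lambda z)\,d\lambda$, which lies between $\psi$ and $2\psi$. So we assume that $\psi\in C^1(0,\infty)$. Concavity and $\psi(z)\ge z$ give $1\le\psi'(z)\le\psi(z)/z$. Put
$$\Psi(z)=\exp\int_1^z\frac{dy}{\psi(y)},\qquad\Psi(0)=\Psi(0+).$$

\begin{lem}\label{transform}
Let $u$ be a non-negative solution, and let $D',\delta,s$ be as in {\sc Proposition \ref{weak}}(b). Then
$$\PP\Big\{\int_{D'}\Psi(u(s))\,dx>e^y\,\Psi\big(\inf_Pu\big)\Big\}\le Ce^{-y^2/C},\qquad y>0.$$
\end{lem}

\begin{proof}
We have $\Psi'=\Psi/\psi$ and $\Psi''=-\Psi(\psi'-1)/\psi^2$, so that $0\le-\Psi''\le\Psi/(z\psi)$. In particular $\Psi'$ and $\Psi''$ are bounded on $[\mu,\infty)$ for each $\mu>0$. By {\sc Lemma \ref{ito}}, the process $\bar u=\Psi(u+\mu)$ satisfies \eqref{super} with
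$$F=-\Psi''\mA\nabla u\cdot\nabla u+\Psi'f+\frac12\Psi''|g|_{\ell^2}^2\ge-\frac32\bar u,\qquad|\nu|_{\ell^2}^2=\frac{|g|_{\ell^2}^2}{\psi(u+\mu)^2}\le1 .$$
Hence $e^{3t/2}\bar u$ is a super-solution with $\Lambda=1$. By {\sc Proposition \ref{weak}}(b), the $p$-th moment of $\int_{D'}\bar u(s)\,dx/\inf_P\bar u$ is at most $e^{Cp^2}$ for all $p\ge1$. Apply Chebyshev's inequality, optimize in $p$, and let $\mu\to0$.
\end{proof}

For $R>0$ let $\psi_R(z)=z+R^2\psi(z)$, and let $\Psi_R$ be the function associated with $\psi_R$ as above. The rescaled solution $u(s+R^2t,y+Rx)$ satisfies \eqref{osg} with $\psi_R$ in place of $\psi$. The scale on which the equation behaves linearly depends on the random level $\sup_Qu$. We shall therefore use {\sc Lemma \ref{transform}} and {\sc Theorem \ref{main}} on all dyadic scales at once.

\begin{proof}[Proof of {\sc Theorem \ref{integral}}]
In this proof distances are taken in the maximum norm, and $B_\rho(y)=y+(-\rho,\rho)^n$. A scale is a number $2^{-k}$. Fix a scale $R_*\le1$ such that the closed $20R_*$-neighborhood of $Q$ lies in $(0,t_-)\times B$. For a scale $\rho\le R_*$, a \emph{$\rho$-face} is a set $\Sigma=\{s\}\times B_\rho(y)$ whose center $(s,y)\in\rho^2\Z\times\rho\Z^n$ is within distance $10\rho$ of $Q$. There are at most $C\rho^{-n-2}$ of them. Let $b(\Sigma)=\inf_{B_\rho(y)}u(s,\cdot)$. By continuity in $L^2_{loc}$, $b(\Sigma)$ is at least the infimum of $u$ over any open rectangle whose closure contains $\Sigma$. Let $L\ge1$.

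\smallskip
\noindent\emph{Step 1: three families of estimates.} Let $\Sigma$ be a $\rho$-face with center $(s,y)$, and let $R\in[2\rho,R_*]$ be a scale. Choose a point $(s',y')\in R^2\Z\times R\Z^n$ with $2R^2\le s'-s<3R^2$ and $y'\in B_R(y)$. It is within $10\rho+3R\le10R$ of $Q$, so it is the center of an $R$-face $\Sigma^R$. This face lies in $(s+R^2,s+4R^2)\times B_{2R}(y)$. Apply {\sc Lemma \ref{transform}} at time $0$ to the rescaled solution on $[0,4]\times B_3(0)$, with $D'=B_1(0)$ and $(1,4)\times B_2(0)$ in place of $P$. We find that
\begin{equation}\label{A}
\Psi_R(b(\Sigma))\le\rho^{-n-1}e^L\,\Psi_R(b(\Sigma^R))
\end{equation}
outside an event of probability $C\exp\{-(L+\log(1/\rho))^2/C\}$.

For each $R_*$-face $\Sigma$, the same lemma on $U$ gives, outside an event of probability $Ce^{-L^2/C}$,
\begin{equation}\label{B}
\Psi(b(\Sigma))\le R_*^{-n}e^L\,\Psi\big(\inf_Pu\big).
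\end{equation}

Finally, let $\mu_\rho=\inf\{z>0:\psi(z)\le z/(2\rho)\}$, and consider the scales $\rho\le\min(R_*,L^{-2})$ with $\mu_\rho<\infty$. The process $u+\mu_\rho$ satisfies (2) with $\kappa=\Lambda^2=1/(2\rho)$. After scaling by $\rho$ this becomes $\kappa=\Lambda^2=\rho/2$, and then $\mathcal H_p\le C$ for $p=1/\rho$. Let $\Sigma$ be a $\rho$-face with center $(s,y)$. Apply {\sc Theorem \ref{main}}(a) on $[s-3\rho^2,s]\times B_{2\rho}(y)$, with $(s-\rho^2/2,s)\times B_\rho(y)$ as the later set. By Chebyshev's inequality there is $C_0=C_0(n,\iota)\ge1$ such that
\begin{equation}\label{C}
\sup_{(s-2\rho^2,\,s-\rho^2)\times B_\rho(y)}u\le C_0\big(b(\Sigma)+\mu_\rho\big)
\end{equation}
outside an event of probability $e^{-1/\rho}$.

Summing over all faces and scales, the probability that one of \eqref{A}, \eqref{B}, \eqref{C} fails is at most
$$C\sum_{k\ge0}(k+1)2^{(n+2)k}e^{-(L+k\log2)^2/C}+C\sum_{2^k\ge L^2}2^{(n+2)k}e^{-2^k}\le Ce^{-L^2/C}.$$

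\smallskip
\noindent\emph{Step 2: a chain of faces.} Fix $\omega$ for which all these estimates hold, and let $S=\sup_Qu$. By {\sc Proposition \ref{local}} applied to $u+1$, we may assume $S<\infty$. If $S\le\inf_Pu$ there is nothing to prove. Otherwise put
$$b_0=\frac S{2C_0},\qquad\lambda=\frac{\psi(b_0)}{b_0}\ge1 .$$
Let $\rho_1$ be the largest scale not exceeding $R_*\lambda^{-1/2}$, and $\rho_0$ the largest scale not exceeding $\rho_1^2/(2L^2)$. For $j\ge1$ put $\rho_{j+1}=2\rho_j$, stopping at $\rho_J=R_*$.

Since $1/(2\rho_0)\ge\lambda$, we have $\mu_{\rho_0}\le b_0$. The rectangles in \eqref{C} at scale $\rho_0$ cover $Q$ up to a null set. Hence some $\rho_0$-face $\Sigma_0$ satisfies $b(\Sigma_0)\ge S/C_0-b_0=b_0$. For $1\le j\le J$ define $\Sigma_j=(\Sigma_{j-1})^{\rho_j}$ and $b_j=\min(b_{j-1},b(\Sigma_j))$. By \eqref{A},
$$\int_{b_j}^{b_{j-1}}\frac{dz}{\psi_{\rho_j}(z)}\le L+(n+1)\log\frac1{\rho_{j-1}}\le C\Big(L+\log\frac1{\rho_j}\Big).$$
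For $z\le b_0$ we have $z\le\psi(z)/\lambda\le4R_*^{-2}\rho_1^2\psi(z)$, so $\psi_{\rho_j}(z)\le C\rho_j^2\psi(z)$ for $j\ge1$. It follows that
$$\int_{b_J}^{b_0}\frac{dz}{\psi(z)}\le C\sum_{j=1}^J\rho_j^2\Big(L+\log\frac1{\rho_j}\Big)\le CL .$$
The integral from $b_0$ to $S$ is at most $\log(2C_0)$, because $\psi(z)\ge z$. If $\inf_Pu<b_J$, the integral from $\inf_Pu$ to $b_J$ is at most $L+C$, by \eqref{B}. Thus
$$\int_{\inf_Pu}^{\sup_Qu}\frac{dz}{\psi(z)}\le CL$$
outside an event of probability $Ce^{-L^2/C}$, for every $L\ge1$. The theorem follows after enlarging $C$.
\end{proof}

\end{document}
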